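# Minimal Dominating Sets in Arbitrary Graphs: Random Generation, Extremal Results, and Enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every graph with $n$ vertices has at most $\mathrm e^{n/2}<1.6488^n$ minimal dominating sets. This improves the bound $1.7159^n$ of Fomin, Grandoni, Pyatkin and Stepanov (2008). The proof gives a random procedure that produces each minimal dominating set with probability at least $\mathrm e^{-n/2}$. It also covers total domination and directed graphs, where we show that the base cannot be lowered below $\sqrt[7]{28}>1.6096$. In addition, we answer a question of Rote by listing the minimal dominating sets of a tree without twins as a Gray code, with constant delay. For planar graphs without twins, we obtain constant average time per solution.

## 1 Introduction

**Problem Statement.** A *transversal* of a hypergraph is a vertex set that meets every edge. It is *minimal* if it contains no other transversal. The minimal dominating sets of a graph are the minimal transversals of its closed neighborhoods $N[v]$. Open neighborhoods give the minimal *total* dominating sets, and closed in-neighborhoods give the minimal dominating sets of a directed graph. In each case the hypergraph has as many edges as vertices. We ask how many of these sets there can be, and how fast they can be listed.

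**Results.** Our main result holds for all hypergraphs.

**Theorem 1.**

1. *A hypergraph with $n$ vertices and $m$ edges has at most $\mathrm e^{(4n+m)/10}$ minimal transversals.*
2. *A graph with $n$ vertices has at most $\mathrm e^{n/2}<1.6488^n$ minimal dominating sets. The same bound holds for minimal total dominating sets and for directed graphs.*
3. *If $14\mid n$, some graph with $n$ vertices has $28^{n/7}>1.6096^n$ minimal total dominating sets. If $7\mid n$, some directed graph with $n$ vertices has $28^{n/7}$ minimal dominating sets.*

For hypergraphs with $m=n$, for total domination, and for directed graphs, this determines the growth constant to within $2.5\%$. For ordinary domination the constant lies between $1.5704$ and $1.6488$. We do not determine its exact value.

Two vertices are *twins* if they have the same open neighborhood. Our listing algorithms keep the current solution in a bit vector and signal each time a new solution is ready.

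**Theorem 2.**

1. *The minimal dominating sets of a tree without twins can be listed with $O(n)$ setup time, $O(n)$ space, and $O(1)$ worst-case delay. In particular, consecutive sets differ in $O(1)$ vertices.*
2. *Fix a proper minor-closed class, such as the planar graphs. If a graph without twins in this class has $M$ minimal dominating sets, they can be listed in total time $O(M)$.*

**Previous Results.** Fomin, Grandoni, Pyatkin and Stepanov [2008] obtained the base $1.7159$ by a measure-and-conquer analysis of a branching algorithm for set covers. To our knowledge, no better bound has been published. Their paper also contains the best known lower bound, $15^{n/6}$, which comes from disjoint octahedra and has been conjectured to be tight. Later work turned to special graph classes; see Couturier et al. [2013]. For trees, Rote [2019] found the exact growth constant $\sqrt[13]{95}$.

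Rote also listed the minimal dominating sets of a tree with linear delay. He observed that twins can prevent a *Gray code*, that is, a listing with boundedly many changes per step. He asked whether one exists for trees without twins. General methods based on circuits give a delay proportional to the size of a solution [Amarilli et al. 2017]. A Gray code for *all* dominating sets of a tree was given by Adaricheva et al. [2021].

**Techniques.** If a random procedure produces each solution with probability at least $1/B$, there are at most $B$ solutions. Paturi, Pudlák and Zane [1999] used this principle for isolated satisfying assignments. Our averaging over random orders is in the spirit of Radhakrishnan's [1997] proof of Brègman's theorem.

Every vertex of a minimal transversal has a private edge. If the remaining vertices lie in few of these edges, random greedy deletion has a good chance of finding the transversal. If they lie in many, it pays to guess a vertex together with its private edge, since this excludes many vertices at once. Guessing the edge is affordable because there are few edges in total.

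Section 4 builds two procedures from these ideas. Section 5 shows that a fixed mixture of them works for every solution. The numerical part needs only a pocket calculator.

## 2 Preliminaries

Hypergraphs may have repeated edges. An edge $e$ is *private* for $v\in D$ if $e\cap D=\{v\}$. A transversal is minimal exactly when each of its vertices has a private edge.

Let $D$ be a minimal transversal of size $k$. Choose a private edge $e_v$ for each $v\in D$, and call it the *witness* of $v$. The witnesses are distinct. The other $m-k$ edges are *spare*. For a vertex $u\notin D$ and an edge $f$, put
$$i(u)=|\{v\in D: u\in e_v\}|,\qquad j(f)=|f\cap D|.$$

To *fix* a pair $(v,e)$ with $v\in e$, we put $v$ into the output, delete all edges containing $v$, and delete the vertices of $e$ from the vertex set and from the remaining edges.

**Observation 1.** *Fix the pairs $(v,e_v)$ for all $v$ in some $R\subseteq D$. Then $D\setminus R$ is a minimal transversal of the remaining hypergraph, and what is left of its witnesses can serve as witnesses. A vertex $u\notin D$ remains iff none of the $i(u)$ witnesses containing it was fixed. In that case $i(u)$ is unchanged.*

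*Proof.* Since $e_v\cap D=\{v\}$, all of $D\setminus R$ remains, and so do its witnesses. Every remaining edge misses $R$ and therefore meets $D\setminus R$. The rest follows from the definition of fixing. ∎

The *cost* of $D$ for a random procedure is $-\ln\Pr[\text{output}=D]$. We bound it by comparing the procedure with a *guided run* that knows $D$.

**Lemma 1.** *Suppose that the first phase of a procedure generates a history $h$ with distribution $\nu$, and that the output is then $D$ with probability $g(h)$. For every distribution $\mu$ that has a density with respect to $\nu$, the cost of $D$ is at most*
$$\mathbb E_\mu \ln\frac{d\mu}{d\nu}+\mathbb E_\mu[-\ln g].$$

*Proof.* We have $\mathbb E_\nu\, g\ge\mathbb E_\mu[g/(d\mu/d\nu)]$. Apply Jensen's inequality. ∎

We write $H_i=1+\frac12+\dots+\frac1i$, with $H_0=0$, and
$$\psi(z)=z-1-\ln z .$$

## 3 Lower Bound Example: the Fano Plane

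Take the seven points of the Fano plane as vertices, and the complements of its seven lines as edges. A set is a transversal iff it is not contained in a line. The minimal transversals are therefore the $\binom73-7=28$ non-collinear triples.

The incidence graph of this hypergraph is bipartite and 4-regular, with 14 vertices. A total dominating set consists of a transversal on the side of the points and, independently, a transversal of the dual hypergraph on the other side. The Fano plane is self-dual, so there are $28^2$ minimal total dominating sets.

A perfect matching of the incidence graph assigns to each point $v$ its own edge $f_v\ni v$. Draw arcs to $v$ from the other points of $f_v$. This gives a directed graph with 7 vertices and 28 minimal dominating sets.

Disjoint unions of these examples prove part 3 of Theorem 1.

## 4 Generating a Particular Minimal Transversal: Random Procedures

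Throughout this section, $D$ is a fixed minimal transversal of size $k$. A procedure reports failure if it has to choose from an empty set, or if it does not end with a minimal transversal.

### 4.1 Greedy deletion

The procedure GREEDY starts with the set of all vertices and visits them in uniformly random order. It removes the visited vertex whenever the result is still a transversal.

**Lemma 2.** *For any witnesses and any $\alpha>0$, $\beta\ge0$, the cost of $D$ for GREEDY is at most*
$$k\int_0^1\psi(\alpha+\beta y)\,dy+\sum_{u\notin D}\Bigl(\alpha H_{i(u)}+\beta\,\frac{i(u)}{i(u)+1}\Bigr).$$

*Proof.* Suppose that each $u\notin D$ is visited before every $v$ with $u\in e_v$. Then the output is $D$. Indeed, by induction the current set always contains $D$. Each $u\notin D$ is therefore removed. Each $v\in D$ is kept, because it is the last remaining vertex of $e_v$.

Generate the order by sorting independent labels in $[0,1]$ with distribution function $F(y)=y^\alpha \mathrm e^{\beta(y-1)}$. The event above has probability
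$$\int_{[0,1]^D}\ \prod_{v\in D}F'(y_v)\prod_{u\notin D}F\Bigl(\min_{v:\,u\in e_v}y_v\Bigr)\,dy,$$
where an empty minimum is 1. By Jensen's inequality, its logarithm is at least the expected logarithm of the integrand for independent uniform $y_v$.

The minimum $Y$ of $i$ uniform variables has $\mathbb E\ln Y=-H_i$ and $\mathbb EY=1/(i+1)$. Thus
$$\mathbb E\ln F(Y)=-\alpha H_i-\beta\,\frac{i}{i+1}.$$
Also, $F'(y)=F(y)(\alpha+\beta y)/y$, and hence
$$\int_0^1\ln F'(y)\,dy=-\alpha-\frac\beta2+1+\int_0^1\ln(\alpha+\beta y)\,dy=-\int_0^1\psi(\alpha+\beta y)\,dy .$$
Adding these terms gives the bound. ∎

### 4.2 Choosing the edges first

The procedure EDGE has three steps.

1. Mark each edge independently with probability $1/26$.
2. For each marked edge $e$, choose uniformly a vertex $v\in e$ that lies in no other marked edge.
3. Fix all these pairs $(v,e)$, and run GREEDY on the rest.

**Lemma 3.** *For any witnesses, the cost of $D$ for EDGE is at most*
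$$k\,c_1+\sum_{u\notin D}a_1(i(u))+(m-k)\,b_1,$$
*where $b_1=\ln\frac{26}{25}$ and*
$$a_1(i)=0.9^{\,i}\Bigl(\frac i{36}+0.22\,H_i+0.2\,\frac i{i+1}\Bigr),$$
$$c_1=(0.1\ln2.6+0.9\ln0.936)+0.1\,\psi(\tfrac14)+0.9\int_0^1\psi(0.22+0.2y)\,dy .$$

*Proof.* The guided run marks each witness independently with probability $0.1$ and marks no spare edge. In a marked witness $e_v$ it chooses $v$. We collect the terms of Lemma 1.

Step 1 contributes the expected logarithmic likelihood ratio
$$k\Bigl(0.1\ln\frac{0.1}{1/26}+0.9\ln\frac{0.9}{25/26}\Bigr)+(m-k)\ln\frac{26}{25}.$$

In Step 2, a marked witness $e_v$ contributes $\ln(1+Y_v)$, where $Y_v$ counts the vertices $u\in e_v\setminus\{v\}$ that lie in no other marked edge. Given that $e_v$ is marked, $u$ is counted with probability $0.9^{\,i(u)-1}$. We use the tangent inequality $\ln(1+Y)\le\psi(\frac14)+Y/4$. The expected contribution of Step 2 is then at most
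$$0.1\,k\,\psi(\tfrac14)+\sum_{u\notin D}\frac{i(u)}{40}\,0.9^{\,i(u)-1}.$$

In Step 3, a vertex of $D$ remains with probability $0.9$, and a vertex $u\notin D$ remains with probability $0.9^{\,i(u)}$. Observation 1 and Lemma 2, with $\alpha=0.22$ and $\beta=0.2$, give the remaining terms. ∎

### 4.3 The cost of guessing a witness

The next procedure guesses a witness among the remaining edges at a vertex. We need a linear bound on the expected logarithm of their number.

For $0<x\le 1$, let $B_c$ be binomial with $c$ trials and success probability $x$. Define
$$\sigma(x)=\mathbb E\ln\frac{2+B_3}{1+B_3},\qquad \rho(x)=\mathbb E\ln(1+B_3)-3x\,\sigma(x).$$
The function $\sigma$ is positive and decreasing. Expanding the expectations gives
$$\sigma(x)=\Delta_1+3\Delta_2x+3\Delta_3x^2+\Delta_4x^3,\qquad \rho(x)=-6\Delta_2x^2-8\Delta_3x^3-3\Delta_4x^4, \tag{1}$$
where $\Delta_1=\ln2$, $\Delta_2=\ln\frac34$, $\Delta_3=\ln\frac{32}{27}$ and $\Delta_4=\ln\frac{3645}{4096}$.

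**Lemma 4.** *Consider independent uniform variables in $[0,1]$ and finitely many nonempty sets of these variables, with repetitions allowed. Let $X$ count the sets in which all variables are smaller than $x$. Then*
$$\mathbb E\ln(1+X)\le\rho(x)+\sigma(x)\,\mathbb EX .$$

*Proof.* Write $X=\sum_s I_s$ as a sum of indicators. Their means $\pi_s$ are at most $x$. Let $X'$ be a sum of *independent* indicators with the same means.

For $0<t<1$, each $t^{I_s}$ is a nonnegative nondecreasing function of the variables. Nondecreasing functions of independent variables are nonnegatively correlated [Harris 1960]. Hence $\mathbb E\,t^X\ge\mathbb E\,t^{X'}$. The identity
$$\ln(1+X)=\int_0^1\frac{1-t^X}{\ln(1/t)}\,dt$$
now gives $\mathbb E\ln(1+X)\le\mathbb E\ln(1+X')$.

The expression $\mathbb E\ln(1+X')-\sigma(x)\sum_s\pi_s$ is affine in each $\pi_s$. Its maximum over $0\le\pi_s\le x$ is therefore attained with all $\pi_s\in\{0,x\}$. There it equals
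$$\mathbb E\ln(1+B_c)-c\,x\,\sigma(x)$$
for some integer $c\ge0$. Increasing $c$ by one changes this value by
$$x\Bigl(\mathbb E\ln\frac{2+B_c}{1+B_c}-\sigma(x)\Bigr).$$
This change is nonnegative for $c\le3$ and nonpositive for $c\ge3$. So the maximum is the value at $c=3$, which is $\rho(x)$. ∎

### 4.4 Choosing the vertices first

Put $\omega(x)=0.9-0.5x$. The procedure VERTEX has three steps.

1. Let a time parameter $x$ decrease from $1$ to $\frac14$. Each remaining vertex is picked by its own Poisson clock, of rate $\omega(x)/x$.
2. Whenever a vertex $v$ is picked, choose uniformly a remaining edge $e\ni v$, and fix $(v,e)$ at once.
3. At time $\frac14$, run GREEDY on the rest.

**Lemma 5.** *Choose the witnesses independently, each uniformly among the private edges of its vertex. The cost of $D$ for VERTEX is at most the expectation of*
$$k\,c_2+\sum_{u\notin D}a_2(i(u))+\sum_{f\text{ spare}}b_2(j(f)),$$
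*where $b_2(1)=0$ and*
$$a_2(i)=\int_{1/4}^1\omega(x)\,x^{i-1}dx+0.8\,H_i\,4^{-i},\qquad b_2(j)=\int_{1/4}^1\sigma(x)\,j\,x^{j-1}dx\quad(j\ge2),$$
$$c_2=\int_{1/4}^1\psi(\omega(x))\,dx+\int_{1/4}^1\rho(x)\,dx+\tfrac14\,\psi(0.8).$$

*Proof.* The guided run chooses the witnesses as stated, together with independent uniform times $x_v\in[0,1]$ for $v\in D$. If $x_v>\frac14$, it fixes $(v,e_v)$ at time $x_v$. The history consists of the fixed pairs and their times.

For such a history, let $K(x)$ and $U(x)$ be the numbers of vertices inside and outside $D$ that remain at time $x$. For a picked vertex $v$, let $d_v$ be the number of remaining edges containing it when it is picked. Let $t_v$ be its number of private edges.

The densities of this history under the guided run and under VERTEX are, respectively,
$$\prod_v\frac1{x_vt_v}\cdot\exp\Bigl(-\int_{1/4}^1K\,\frac{dx}x\Bigr)\quad\text{and}\quad\prod_v\frac{\omega(x_v)}{x_vd_v}\cdot\exp\Bigl(-\int_{1/4}^1(K+U)\,\omega\,\frac{dx}x\Bigr).$$
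The products range over the picked vertices. The logarithm of the ratio is
$$-\sum_v\ln\omega(x_v)+\int_{1/4}^1\bigl(K\cdot(\omega-1)+U\omega\bigr)\frac{dx}x+\sum_v\ln\frac{d_v}{t_v}. \tag{2}$$

We take expectations over the times, with the witnesses held fixed. We have $\mathbb EK(x)=kx$ and $\mathbb EU(x)=\sum_{u\notin D}x^{i(u)}$. So the first two terms of (2) contribute
$$k\int_{1/4}^1\psi(\omega(x))\,dx+\sum_{u\notin D}\int_{1/4}^1\omega(x)\,x^{i(u)-1}dx .$$

For the last term, write $d_v=t_v+X_v$, where $X_v$ counts the remaining edges $f\ni v$ with $j(f)\ge2$. Then $\ln(d_v/t_v)\le\ln(1+X_v)$. Given $x_v=x$, such an edge remains iff the times of its other $j(f)-1$ vertices from $D$ are smaller than $x$. Lemma 4 gives
$$\mathbb E\bigl[\ln(1+X_v)\mid x_v=x\bigr]\le\rho(x)+\sigma(x)\sum_{f\ni v,\ j(f)\ge2}x^{j(f)-1}.$$
Integrate over $\frac14\le x\le1$ and sum over $v\in D$. An edge with $j(f)\ge2$ is spare and occurs $j(f)$ times. The result is
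$$k\int_{1/4}^1\rho(x)\,dx+\sum_{f\text{ spare}}b_2(j(f)).$$

At time $\frac14$, a vertex of $D$ remains with probability $\frac14$, and a vertex $u\notin D$ remains with probability $4^{-i(u)}$. Observation 1 and Lemma 2, with $\alpha=0.8$ and $\beta=0$, give the last terms of $c_2$ and $a_2$. Averaging over the witnesses and applying Lemma 1 completes the proof. ∎

## 5 Upper Bounds

### 5.1 Mixing the two procedures

The procedure MIX runs EDGE with probability $0.76$ and VERTEX with probability $0.24$. We need the following inequalities, which are checked in Section 5.2.

**Lemma 6.** *For all integers $i\ge0$ and $j\ge1$,*
$$0.76\,a_1(i)+0.24\,a_2(i)\le0.4,\qquad 0.76\,b_1+0.24\,b_2(j)\le0.1,\qquad 0.76\,c_1+0.24\,c_2\le0.5 .$$

**Proposition 1.** *MIX produces each minimal transversal with probability at least $\mathrm e^{-(4n+m)/10}$.*

*Proof.* Let $P_1$ and $P_2$ be the probabilities that EDGE and VERTEX produce $D$. Lemma 3 holds for all witnesses, so it also holds in expectation for the random witnesses of Lemma 5. Lemma 6 then gives
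$$-0.76\ln P_1-0.24\ln P_2\le0.5\,k+0.4\,(n-k)+0.1\,(m-k)=0.4\,n+0.1\,m .$$
Finally, $0.76P_1+0.24P_2\ge P_1^{0.76}P_2^{0.24}$. ∎

The probabilities of distinct outputs add up to at most 1. This proves part 1 of Theorem 1, and part 2 is the case $m=n$.

A run of MIX takes polynomially many operations, given exact sampling of real random variables. For a graph, $\lceil 2n\,\mathrm e^{n/2}\rceil$ independent runs find all minimal dominating sets with probability at least $1-\mathrm e^{-n}$.

### 5.2 Certification of the constants

*Proof of Lemma 6.* All integrals are elementary: use (1) and the antiderivative $z^2/2-z\ln z$ of $\psi$. The three summands of $c_1$ and of $c_2$ give
$$c_1<0.03603+0.06363+0.42860,\qquad c_2<0.10268+0.29783+0.00579 .$$

Direct integration gives $b_2(2)<0.2907$ and $b_2(3)<0.2848$. For larger $j$, note that $jx^{j-1}$ is the density of the maximum of $j$ uniform variables. Since $\sigma$ is positive and decreasing, we obtain for $j\ge4$
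$$b_2(j)\le\int_0^14x^3\sigma(x)\,dx=\Delta_1+\tfrac{12}5\Delta_2+2\Delta_3+\tfrac47\Delta_4<0.2759 .$$

The sequence $a_2(i)$ decreases for $i\ge1$, because both of its terms do. Next, $a_1(i)=0.9^{\,i}h(i)$, where $h$ is positive and concave for $i\ge1$. Hence the ratios $a_1(i+1)/a_1(i)$ decrease. Since $a_1(5)<0.4771<0.4785<a_1(4)$, the sequence $a_1$ decreases from $i=4$ on.

The following table therefore covers all cases. Every entry is rounded upward.

| | EDGE | VERTEX | mixture |
|---|---|---|---|
| $a(0)$ | 0 | 0.8727 | 0.2095 |
| $a(1)$ | 0.3130 | 0.6407 | 0.3917 |
| $a(2)$ | 0.4203 | 0.3329 | 0.3994 |
| $a(3)$ | 0.4642 | 0.1938 | 0.3994 |
| $a(i)$, $i\ge4$ | 0.4786 | 0.1308 | 0.3952 |
| $b(j)$, $j\ge1$ | 0.0393 | 0.2907 | 0.0997 |
| $c$ | 0.5283 | 0.4063 | 0.4991 |

∎

## 6 Listing Minimal Dominating Sets in Constant Time per Solution

We now prove Theorem 2. We may assume $n\ge2$.

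### 6.1 The expression DAG of a tree

We use the recursion of Rote [2019]. It sorts the partial solutions of a rooted tree into six categories, according to the categories of the subtrees at the children of the root.

| category | root in $D$? | children |
|---|---|---|
| **S** | yes | all **d** |
| **L** | yes | all **G** or **d**, at least one **G** |
| **G** | yes | all **G**, **d** or **f**, at least one **f** |
| **f** | no | all **d** or **p** |
| **p** | no | one **L**, all others **d** or **p** |
| **d** | no | all **G**, **S**, **d** or **p**, at least one **G** or **S** |

Here a *leaf* is a vertex without children. It admits only **S** and **f**. The minimal dominating sets are the solutions of categories **G**, **S**, **d** and **p** for the whole tree.

By attaching the children one at a time, in any prescribed order, Rote builds in linear time an *expression DAG* for these sets. Each node represents a nonempty family of subsets of an associated subtree. There are three kinds of nodes:

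- A *basis node* decides a single vertex.
- A *product node* combines in all ways the sets of its two children, whose subtrees are disjoint.
- A *union node* takes the disjoint union of the families of its two children, which belong to the same subtree.

There is a *category node* for each intermediate tree and each category that this tree admits. Every other node is a product of two category nodes, or a union of such products or of category nodes.

### 6.2 A reference solution

Let each non-leaf choose a *preferred child*, which must be a leaf if it has a leaf child. Since there are no twins, every leaf is preferred. The preferred edges partition the vertices into downward paths with at least two vertices each. Let $D_0$ consist of the second, fourth, sixth, … vertices of these paths. In building the DAG, attach the preferred child first.

**Lemma 7.** *Each category node, with subtree $A$, represents some set that differs from $D_0\cap A$ in at most 20 vertices.*

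*Proof.* By induction from the leaves, $D_0$ gives category **S** or **G** to its own vertices, **f** to the other leaves, and **d** to all remaining vertices. In particular, every non-preferred child has category **d** without any changes.

We first show that every non-leaf $y$ can be given category **d** with at most 4 changes. If $y\notin D_0$, nothing is needed. Otherwise we assign new categories along the preferred path starting at $y$, and keep $D_0$ everywhere else. If this path has two, three, four, or more vertices, we use, respectively,
$$(\mathbf d,\mathbf S),\qquad(\mathbf d,\mathbf G,\mathbf f),\qquad(\mathbf d,\mathbf S,\mathbf d,\mathbf S),\qquad(\mathbf d,\mathbf G,\mathbf f,\mathbf d).$$
In the last case the fourth vertex already has category **d**, and its subtree is unchanged.

It follows that all non-leaf children of a vertex can be given category **d** with at most 4 changes in total. Now consider another category that $y$ admits.

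- For **S** or **f**, no child is a leaf. Give all children category **d**. Including $y$, this takes at most 5 changes.
- For **G**, some child admits **f**. Give **f** to such a child, choosing the leaf child if there is one, and give **d** to the others. This takes at most $1+5+4=10$ changes.
- For **L**, no child is a leaf, and some child admits **G**. In the same way we need at most $1+10+4=15$ changes.
- For **p**, no child is a leaf, and some child admits **L**. We need at most $1+15+4=20$ changes.

An intermediate tree is either a single vertex or contains the preferred child of its root. The same argument applies to it. ∎

We assign a *default set* to each node, bottom-up. A basis node has only one set. A product node combines the defaults of its children. A union node takes the default of a child for which this set is closest to $D_0$; call it the first child.

By induction, each default is as close to $D_0$ as any set represented by its node. By Lemma 7, it differs from $D_0$ in at most 40 vertices of the associated subtree. We store these vertices at the node. This takes $O(n)$ time in total, and it lets us switch between the defaults of the two children of a union node in constant time.

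### 6.3 The enumeration algorithm

Call a node *trivial* if it represents only one set. For each nontrivial node $K$ we precompute a union node $u(K)$ and a list $\ell(K)$ of nontrivial nodes.

- For a union node, $u(K)=K$ and $\ell(K)$ is empty.
- A product node with one nontrivial child inherits both values from that child.
- For a product node with nontrivial children $K_1,K_2$, we set $u(K)=u(K_1)$. The list $\ell(K)$ is $K_2$ followed by $\ell(K_1)$.

The lists share their tails, so this takes linear time and space. Apart from a constant part, a set represented by $K$ consists of independent choices for $u(K)$ and for the nodes in $\ell(K)$. The default of $K$ corresponds to the default choices.

In the following procedure, $Q$ is a collection of nontrivial nodes with disjoint subtrees, on which the global set $D$ agrees with the defaults. Adding a trivial node to $Q$ has no effect.

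```
LIST(Q, depth):
    if depth is even: report D
    while Q is not empty:
        remove a node K from Q, and add the nodes of l(K) to Q
        let K1, K2 be the first and second child of u(K)
        switch D from the default of K1 to the default of K2
        LIST(Q + K2, depth + 1)
        switch D back
        Q := Q + K1
    if depth is odd: report D
```

We start at depth 0 with the node that represents all minimal dominating sets, and with its default as $D$.

*Correctness.* A call reports each combination of sets for the nodes in $Q$ exactly once, and it restores $D$. This follows by induction on the number of combinations. An iteration splits the combinations still under consideration into those that use $K_2$ and those that use $K_1$. The recursive call handles the former. When the loop ends, only the default combination is left, and the call reports that one itself.

*Delay.* We store $Q$ as a linked stack of nonempty linked lists, whose cells are never modified. Removing a node, adding a whole list, and passing $Q$ to a recursive call then take constant time. So only constant time passes between successive switches.

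Each switch corresponds to traversing an edge of the recursion tree. We report on entry at even depth and on exit at odd depth, a device that goes back to Sekanina [1960]. After the traversal arrives at a call of odd depth, that call either finishes or starts a call of even depth. Both events produce a report. Hence there are at most three switches between successive reports.

*Space.* Each iteration allocates $O(1)$ cells, which are released when its call returns. The iterations performed by the active calls decide distinct union nodes in the derivation of the current set $D$. There are $O(n)$ of these.

This proves part 1 of Theorem 2.

### 6.4 Planar and minor-free graphs

Here a Gray code need not exist. In a large wheel, the hub alone is a minimal dominating set, and every other one has at least $(n-1)/3$ vertices. For constant average time we use three known facts about a proper minor-closed class. All constants depend on the class.

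- Its graphs have $O(n)$ edges and bounded chromatic number [Mader 1967].
- For each nonempty vertex set $A$, the other vertices have $O(|A|)$ distinct neighborhoods in $A$ [Gajarský et al. 2017].
- For each $\varepsilon>0$ there is an $r$ such that, in polynomial time, one can find a set $X$ of at most $\varepsilon n$ vertices whose removal leaves components of size at most $r$. This follows by recursive use of the separator theorem of Alon, Seymour and Thomas [1990].

*There are exponentially many solutions.* Take a maximal matching. The unmatched vertices are independent and have distinct neighborhoods, so the matching has $\Omega(n)$ edges. Contract these edges, and color the resulting graph with a bounded number of colors. Some color class yields an induced matching with at least $\gamma n$ edges, for a constant $\gamma>0$.

Choose one endpoint of each of these edges, and extend the choice to a maximal independent set. This is a minimal dominating set, and different choices give different sets. Thus $M\ge2^{\gamma n}$.

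*The solutions fall into few classes.* Order the vertices, and take $X$ as above. A *private neighbor* of $v\in D$ is a vertex $y$ with $N[y]\cap D=\{v\}$. The *record* of a minimal dominating set $D$ consists of:

- the set $D\cap X$;
- for each $x\in X$, the first two elements of $N[x]\cap D$, or its only element;
- for each $x\in D\cap X$, its first private neighbor.

There are at most $\prod_{x\in X}2(\deg x+2)^3$ candidate records. The degrees sum to $O(n)$, so this number is $2^{O(\varepsilon\log(1/\varepsilon))n}$ by the inequality of arithmetic and geometric means. Choose $\varepsilon$ so that it is at most $2^{\gamma n/2}$.

*Each class is a product.* Fix a candidate record. Agreement with its first two items is a conjunction of conditions on single vertices. Given this agreement, every $x\in X$ is dominated, and the record tells us whose private neighbor $x$ is, if anyone's.

For a vertex $y$ in a component $C$ of the graph without $X$, we have $N[y]\subseteq C\cup X$. The following requirements therefore depend only on the record and on $D\cap C$:

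- every vertex of $C$ is dominated;
- every vertex of $D\cap C$ has a private neighbor;
- the private neighbors lying in $C$ agree with the third item of the record.

All other requirements depend on the record alone. So the solutions with this record, if there are any, form a Cartesian product of lists, one list for each component. Each list has at most $2^r$ entries.

For each candidate record we compute these lists in polynomial time. We then traverse their product with a mixed-radix Gray code [Knuth 2011, Section 7.2.1.1], skipping lists of length one. This takes $O(r)$ time per solution. The total time is $O(M)+2^{\gamma n/2}n^{O(1)}=O(M)$, which proves part 2 of Theorem 2.

## 7 Outlook and Open Questions

### 7.1 The exact growth constants

Is the Fano example optimal among hypergraphs with $m=n$? Our estimates use only the numbers $i(u)$ and $j(f)$. They ignore how the vertices outside $D$ meet the spare edges, and a tight bound may need this information.

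The bound $15^{n/6}$ for ordinary domination remains open. By Section 3, it cannot be proved from the numbers of vertices and edges alone. Neither the symmetry of adjacency nor the condition $v\in N[v]$ suffices by itself: total domination has the first property, and directed graphs have the second.

### 7.2 Gray codes with small steps

We have not optimized the number of vertices that change in a step of our Gray code. What is the smallest number that works for all trees without twins?
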